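\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\IA}{\mathbb{A}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Th}{\Theta}
\newcommand{\Si}{\Sigma}
\newcommand{\ii}{\sqrt{-1}\,}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Stokes decompositions by forward substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof will be given of Boalch's theorem that a Stokes filtration
is split by exactly one Stokes grading.
The Stokes conditions are written as a finite system of equations,
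which is triangular when ordered by the differences of the real parts of
the exponents. Existence and uniqueness follow together, for any
irregular class, with no induction on the levels and no splitting
theorem on large sectors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Near an irregular singularity the solutions of a linear differential
equation carry two kinds of structure.
Comparing their growth in a given direction yields a filtration, and
these {\em Stokes filtrations} classify connections on curves, by work
of Deligne and Malgrange \cite{DMR, Mal83}.
Summing the formal solutions yields a direct sum decomposition, the
{\em Stokes grading}, whose jumps are the Stokes matrices.
Boalch \cite{Boa} axiomatised the gradings and found that the first
structure determines the second in a very simple way
(the definitions are recalled in \S\S\ref{sn: irclass},\ref{sn: stokes}):

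\begin{thm}[{\cite[Thms. 1.1, 11.3]{Boa}}]\label{thm: main}
Let $(V,\Th,F)$ be a Stokes filtered local system, of any irregular
class $\Th$. Then $V$ has exactly one Stokes grading of type $\Th$ that
splits $F$ in every direction where both are defined.
\end{thm}

The purpose of this note is to prove this using only multiplication of
block triangular matrices and the shape of the graph of the cosine.
The uniqueness will then be seen to imply that the two categories are
equivalent (Cor. \ref{cor: equiv}).

\subsection{Summary of the proof}
There are three steps.

1) Cut the circle of directions into short arcs and choose any
splitting of $F$ near each closed arc. The other such splittings differ
from it by a unipotent matrix, whose blocks are the {\em unknowns}.
At each vertex the Stokes condition asks that certain blocks of the
transition matrix vanish. These are the {\em equations}.

2) An equation is labelled by a vertex and a pair of exponents $q_i,q_j$
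for which $\exp(q_i-q_j)$ decays, but not maximally.
Exactly one of the two arcs at that vertex leads towards faster decay.
This matches the equations bijectively with the unknowns.

3) Give the equation, and its unknown, the {\em weight}
$\re(q_j-q_i)$, evaluated in the direction of the vertex at a fixed
small radius. Weights add when blocks are multiplied. It follows that
each equation expresses its own unknown in terms of unknowns of smaller
weight, so there is exactly one solution.

\subsection{Further background/other approaches}

1) The proof in \cite[\S12]{Boa} begins with the case of a single level
$k$. It uses the canonical splittings on sectors of opening greater than
$\pi/k$ \cite[Lemme 5.1]{Mal83}, product decompositions in terms of
Stokes groups, and a separate induction for uniqueness.
The general case is an induction on the levels, following a sketch of
Malgrange in \cite{DMR}, and for this the theory is first extended to
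partially graded objects.
None of these ingredients is needed here.
The elementary Lemmas \ref{lem: linalg} and \ref{lem: adm}(2) have
counterparts in \cite[\S3, Cor. 11.1]{Boa}, and are proved below.

2) The cohomological form of the result is Loday-Richaud's theorem
\cite{LR94, LR03} that each Malgrange--Sibuya class contains a unique
Stokes cocycle (cf. also \cite{BV89, Jur78}).
Her proof is an algorithm for normalising a cocycle, and in this respect
it is the closest antecedent of the present one, but it too is organised
by the levels. Level induction remains a basic tool in recent work such
as \cite{PT}. Existence can also be obtained analytically, by
multisummation \cite{BBRS}.

3) The devices in steps 2) and 3) of the summary are borrowed from other
subjects. Cancelling vertices against adjacent edges is the basic move
of discrete Morse theory \cite{For}.
The real parts of the exponents at a small radius draw the Stokes
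diagram, which is viewed as a Legendrian front in \cite[\S3.3]{STWZ}.
From that viewpoint the weights are an instance of the action filtration
of Legendrian knot theory \cite{Che}, and are analogous to the mass (or
energy) filtration of spectral networks \cite{GMN, CN}.
What is contributed here is the observation that they make the Stokes
conditions triangular, which we have not found in the literature.
Note that a diagram reproducing the dominance order in every direction
need not exist \cite{Say}. Only finitely many directions will be used.

\subsection{Layout of the article}
\S\ref{sn: linalg} fixes notation for block matrices,
\S\ref{sn: irclass} constructs the matching and the weights, and
\S\ref{sn: stokes} recalls the two kinds of Stokes structure.
The theorem is proved in \S\ref{sn: splittings}.
No result from the works cited above is used in the proofs.

\section{Linear algebra}\label{sn: linalg}

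\subsection{Gradings and filtrations}
Fix a finite set $J$ and a map $\Th:J\to\IN_{>0}$.
A {\em grading} of dimension $\Th$ of a vector space $V$ is a
decomposition $V=\bigoplus_{i\in J}\Ga(i)$ with $\dim\Ga(i)=\Th(i)$.
Given a total order $<$ on $J$, let $\cF(\Ga,<)$ be the filtration with
steps $\bigoplus_{i\le j}\Ga(i)$, for $j\in J$.
The filtrations arising in this way are said to have dimension $\Th$,
and $\Ga$ is said to {\em split} $\cF(\Ga,<)$.

Given a partial order $\prec$ on $J$, two gradings $\Ga,\Ga'$ satisfy
the {\em Stokes condition} for $\prec$ if $\cF(\Ga,<)=\cF(\Ga',<)$ for
every total order $<$ extending $\prec$.

\subsection{Block matrices}
Let $\IF=\bigoplus_{i\in J}\IC^{\Th(i)}$. An endomorphism $g$ of $\IF$
has blocks $g(i,j):\IC^{\Th(j)}\to\IC^{\Th(i)}$.
A {\em frame} of $V$ is an isomorphism $\Psi:\IF\to V$.
It determines the grading with pieces $\Psi(\IC^{\Th(i)})$.
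Every grading has a frame, unique up to right multiplication by the
group $H$ of invertible block diagonal matrices.

For a partial order $<$ on $J$ define the groups
\begin{align*}
P(<)&=\{g\in \mathrm{GL}(\IF)\mid g(i,j)=0\text{ unless } i\le j\},\\
U(<)&=\{1+x\mid x(i,j)=0\text{ unless } i<j\}.
\end{align*}
The diagonal blocks of any $g\in P(<)$ are invertible, so $g$ is
uniquely the product of an element of $U(<)$ and an element of $H$.

\begin{lem}\label{lem: linalg}
Let $\Ga,\Ga'$ be gradings with frames $\Psi,\Psi g$, and let $<$ be the
intersection of some total orders $<_1,\ldots,<_m$.

1) $\cF(\Ga',<_p)=\cF(\Ga,<_p)$ for all $p$ if and only if $g\in P(<)$.

2) The gradings $\Ga'$ with this property are those of the frames
$\Psi u$ with $u\in U(<)$, and each occurs for just one $u$.

3) $\Ga,\Ga'$ satisfy the Stokes condition for $\prec$ if and only if
$g\in P(\prec)$.
\end{lem}

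\begin{proof}
The stabiliser of the standard filtration of $\IF$ for $<_p$ is
$P(<_p)$, and $\bigcap_pP(<_p)=P(<)$. This gives 1), and 2) follows from
the factorisation above.
For 3) it suffices to note that $\prec$ is the intersection of its total
extensions: if $i\not\preceq j$, then listing the elements $\preceq j$
first gives an extension in which $j$ precedes $i$.
\end{proof}

\section{Irregular classes and associated data}\label{sn: irclass}

Let $\Si$ be a smooth compact complex curve with finitely many marked
points, and let $\widehat\Si$ be its real oriented blow-up at these
points. The boundary $\partial$ has one circle of directions for each
marked point. Choose a local coordinate $z$ vanishing at each marked
point, and parameterise its circle by $\theta=\arg z$.

\subsection{Dominance and Stokes arrows}
An {\em exponent} in the direction $d\in\partial$ is a branch near $d$
of a finite sum $\sum a_kz^{-k}$, with $a_k\in\IC$ and $k\in\IQ_{>0}$.
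An {\em irregular class} $\Th$ consists of a finite cover
$I\to\partial$ whose fibre $I_d$ is a set of exponents, transported by
analytic continuation, and a locally constant multiplicity
$\Th:I\to\IN_{>0}$. Write $q_i$ for the function corresponding to
$i\in I_d$.

For distinct $i,j\in I_d$ let $\alpha z^{-k}$ be the leading term of
$q_j-q_i$, and define
\begin{equation}\label{eq: ell}
\ell_{ij}(\theta)
=\lim_{r\to0}\,r^k\re(q_j-q_i)(re^{\ii\theta})
=|\alpha|\cos(k\theta-\arg\alpha).
\end{equation}
The two partial orders on $I_d$ of \cite[\S5]{Boa} are as follows.

\noindent$\bullet$ {\em Dominance}: $i<_dj$ if $\exp(q_i-q_j)$ is flat
near $d$, that is, if $\ell_{ij}(d)>0$.

\noindent$\bullet$ {\em Stokes arrows}: $i\prec_dj$ if $\exp(q_i-q_j)$
has maximal decay at $d$, that is, if $\ell_{ij}(d)=|\alpha|$.

The {\em Stokes directions} $\IS\subset\partial$ are the zeros of the
functions $\ell_{ij}$, and the {\em singular directions}
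$\IA\subset\partial$ are their maxima. Both sets are finite, and they
may meet. If $d\notin\IS$ then $<_d$ is total, and if $d\notin\IA$ then
$\prec_d$ is empty.

\subsection{Subdividing the circles}
Fix a finite set $D\subset\partial$ containing $\IA\cup\IS$, with at
least four points on each circle, such that no two consecutive points of
$D$ both lie in $\IS$.
The points of $D$ will be called {\em vertices} and the components of
$\partial\setminus D$ {\em arcs}.
An arc and its two neighbours span an interval, and fibres of covers or
local systems over such an interval will be identified by transport
along it.

On an arc $E$ dominance is a constant total order $<_E$.
Each $\ell_{ij}$ changes sign at each of its zeros, so at the vertex $d$
between two arcs $L,R$ we have
\begin{equation}\label{eq: orders}
{\prec_d}\ \subset\ {<_d}\ =\ {<_L}\cap{<_R}.
\end{equation}
Write $i<_{\overline E}j$ if $\ell_{ij}>0$ on the closed arc
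$\overline E$. By \eqref{eq: orders}, $<_{\overline E}$ is the
intersection of the total orders on $E$ and on its two neighbours.

\subsection{The matching}
The unknowns and the equations will be labelled, respectively, by the
finite sets
\begin{align*}
X&=\{(E,i,j)\mid E\text{ an arc},\ i<_{\overline E}j\},\\
Y&=\{(d,i,j)\mid d\text{ a vertex},\ i<_dj,\ i\not\prec_dj\}.
\end{align*}
Where $\ell_{ij}$ is positive its only critical points are maxima, and
these are vertices. Thus if $(E,i,j)\in X$ then $\ell_{ij}$ is strictly
monotone on $\overline E$.
The end of $E$ where it is smaller will be called the {\em foot} of
$(E,i,j)$.

\begin{lem}[Matching]\label{lem: matching}
Replacing the arc by the foot is a bijection $X\to Y$.
\end{lem}

\begin{proof}
At the foot $\ell_{ij}$ is positive and not maximal, so the map lands in
$Y$. If $(d,i,j)\in Y$ then $\ell_{ij}(d)>0$ and $\ell_{ij}'(d)\neq0$.
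Hence $\ell_{ij}$ increases on leaving $d$ along exactly one of the two
arcs at $d$, say $E$. It goes on increasing until it reaches a maximum,
and so it increases along the whole of $\overline E$.
Therefore $(E,i,j)$ is a preimage of $(d,i,j)$, and is the only one.
\end{proof}

\subsection{Weights}
Given a radius $r>0$, a vertex $d$ and $i,j\in I_d$, put
$$w_d(i,j)=\re(q_j-q_i)(re^{\ii d}).$$
These numbers are additive: $w_d(i,s)+w_d(s,j)=w_d(i,j)$.
Fix $r$ so small that:

{\bf W1)} $w_d(i,j)>0$ whenever $i<_dj$, and

{\bf W2)} $w_d(i,j)<w_{d'}(i,j)$ whenever $(E,i,j)\in X$ has foot $d$,
and $d'$ is the other end of $E$.

This is possible since the list of inequalities is finite and, by
\eqref{eq: ell}, each of them holds for all sufficiently small $r$.
Define the {\em weight} of $(E,i,j)\in X$ to be $w_d(i,j)$, where $d$ is
its foot. By W2) it is the smaller of the values at the two ends of $E$.

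\section{Stokes filtrations and Stokes gradings}\label{sn: stokes}

\subsection{Definitions}
These are the definitions of \cite[\S\S6,7]{Boa}.
Let $V$ be a local system of finite dimensional complex vector spaces on
$\widehat\Si$. All gradings and filtrations of a fibre $V_d$ are indexed
by $I_d$ and have dimension $\Th$.

A {\em Stokes filtration} $F$ of type $\Th$ assigns to each
$d\in\partial\setminus\IS$ a filtration $F_d$ of $V_d$ for the order
$<_d$, so that:

{\bf SF1)} $F_d$ is locally constant on $\partial\setminus\IS$,

{\bf SF2)} at each $d\in\IS$ some grading of $V_d$ splits the
filtrations on both sides.

A {\em Stokes grading} $\Ga$ of type $\Th$ assigns to each
$d\in\partial\setminus\IA$ a grading $\Ga_d$ of $V_d$, so that:

{\bf SG1)} $\Ga_d$ is locally constant on $\partial\setminus\IA$,

{\bf SG2)} at each $d\in\IA$ the gradings on the two sides satisfy the
Stokes condition for $\prec_d$.

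The triples $(V,\Th,F)$ and $(V,\Th,\Ga)$ are called Stokes filtered and
Stokes graded local systems. We say that $\Ga$ {\em splits} $F$ if
$\cF(\Ga_d,<_d)=F_d$ for all $d\notin\IA\cup\IS$.

The Stokes condition for the empty order says that two gradings are
equal, by Lemma \ref{lem: linalg}(3).
Thus a Stokes grading amounts to a constant grading $\Ga_E$ on each arc
$E$, such that the Stokes condition for $\prec_d$ holds at {\em every}
vertex $d$. It splits $F$ if and only if each $\Ga_E$ splits the
constant filtration $F_E$ on $E$.

\subsection{Admissible gradings}
Fix a Stokes filtration $F$. A grading on an arc $E$ will be called
{\em admissible} if it splits $F_E$ and also the filtrations on the two
neighbouring arcs.

\begin{lem}\label{lem: adm}
1) Every arc has an admissible grading.

2) If a Stokes grading $\Ga$ splits $F$, then every $\Ga_E$ is
admissible.
\end{lem}

\begin{proof}
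1) Let $d,d'$ be the ends of the arc, with $d'\notin\IS$.
Some grading splits the filtrations on both sides of $d$, by SF2) if
$d\in\IS$ and by SF1) otherwise. It is admissible, because neither the
order nor the filtration changes at $d'$.

2) Let $E'$ be a neighbour of $E$, with common end $d$.
The order $<_{E'}$ extends $\prec_d$ by \eqref{eq: orders}, so the
Stokes condition gives
\begin{equation}\label{eq: neighbour}
\cF(\Ga_E,<_{E'})=\cF(\Ga_{E'},<_{E'}),
\end{equation}
and the right-hand side is $F_{E'}$.
\end{proof}

Equation \eqref{eq: neighbour} holds for any Stokes grading $\Ga$.
It shows that the filtrations $\cF(\Ga_E,<_E)$ agree across the vertices
outside $\IS$, and satisfy SF2). So they form a Stokes filtration, the
{\em associated} one $\varphi(\Ga)$, and $\Ga$ splits $F$ precisely when
$F=\varphi(\Ga)$.

\subsection{Simple example}
For the Weber equation, the running example of \cite{Boa}, the exponents
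are $\pm z^{-2}/4$. Four singular directions alternate with four Stokes
directions, and these eight points may be taken as $D$.
Then $X$ and $Y$ are empty. Each arc has just one admissible grading,
made of the recessive lines on the two sides of its Stokes direction,
and these form the Stokes grading.

\section{Canonical splittings}\label{sn: splittings}

\subsection{The unknowns and the equations}
Let $(V,\Th,F)$ be a Stokes filtered local system.
By Lemma \ref{lem: adm}(1) we can choose, on each arc $E$, a frame
$\Psi_E$ of an admissible grading.
By Lemma \ref{lem: linalg}(2) the admissible gradings on $E$ are then
given, each exactly once, by the frames
$$\Psi_E(1+x_E),\qquad 1+x_E\in U(<_{\overline E}).$$
The blocks $x_E(i,j)$ with $(E,i,j)\in X$ are arbitrary, and the other
blocks of $x_E$ are zero. The former are the unknowns, and each is given
the weight of its label.

Let $d$ be a vertex, with arcs $L,R$ on its left and right, and put
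$c_d=\Psi_L^{-1}\Psi_R$. The gradings of $\Psi_L$ and $\Psi_R$ both
split $F_L$ and $F_R$, so $c_d\in P(<_d)$ by Lemma \ref{lem: linalg}(1)
and \eqref{eq: orders}.
The transition matrix between the modified frames is
\begin{equation}\label{eq: transition}
S_d=(1+x_L)^{-1}c_d\,(1+x_R)=\sum_{m\ge0}(-x_L)^m\,c_d\,(1+x_R),
\end{equation}
the sum being finite as $x_L$ is nilpotent.
It also lies in $P(<_d)$.
By Lemma \ref{lem: linalg}(3) the Stokes condition at $d$ is that
$S_d\in P(\prec_d)$. In view of Lemma \ref{lem: adm}(2), the Stokes
gradings that split $F$ therefore correspond bijectively to the
solutions of the system
\begin{equation}\label{eq: system}
S_d(i,j)=0\qquad\text{for all }(d,i,j)\in Y.
\end{equation}

\subsection{Triangularity}

\begin{lem}\label{lem: triangular}
Let $(d,i,j)\in Y$ be matched with $(E,i,j)\in X$. Then
$$S_d(i,j)=A\bigl(x_E(i,j)\bigr)+B,$$
where $A$ is a fixed invertible linear map, and $B$ is a polynomial in
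unknowns whose weights are strictly less than the weight $w_d(i,j)$ of
$x_E(i,j)$.
\end{lem}

\begin{proof}
By \eqref{eq: transition}, $S_d(i,j)$ is a signed sum of products of
blocks of $x_L$, $c_d$ and $x_R$, taken along weakly increasing chains
from $i$ to $j$ in $(I_d,<_d)$. So any unknown $x_L(s,t)$ or $x_R(s,t)$
that occurs has $i\le_ds<_dt\le_dj$.

If $(s,t)\neq(i,j)$, then its weight is at most
$$w_d(s,t)=w_d(i,j)-w_d(i,s)-w_d(t,j),$$
and this is less than $w_d(i,j)$ by W1).

If $(s,t)=(i,j)$, then all the other factors in the product are diagonal
blocks. As $x_L$ and $x_R$ have zero diagonal blocks, the sum of the
terms of this kind is
$$c_d(i,i)\,x_R(i,j)-x_L(i,j)\,c_d(j,j).$$
One of $x_L(i,j),x_R(i,j)$ is $x_E(i,j)$, and it is multiplied by an
invertible matrix. This gives $A$.
The other is either identically zero or, by Lemma \ref{lem: matching},
an unknown whose foot is not $d$. In the latter case its weight is less
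than $w_d(i,j)$ by W2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
List the unknowns in order of increasing weight, breaking ties
arbitrarily. By Lemma \ref{lem: matching} this also lists the equations
\eqref{eq: system}, each exactly once.
By Lemma \ref{lem: triangular} the $p$-th equation is equivalent to a
formula for the $p$-th unknown in terms of the earlier ones.
Hence \eqref{eq: system} has exactly one solution.
\end{proof}

\begin{rmk}
The proof is an algorithm. It computes the Stokes grading from arbitrary
local splittings, by formulae that are polynomial in the blocks of the
$c_d$ and the inverses of their diagonal blocks.
It works unchanged for local systems of vector spaces over any field.
Ramification and monodromy need no attention, since each equation
involves only two adjacent arcs.
\end{rmk}

\subsection{Full faithfulness}
To compare different irregular classes, note that $<_d$ is defined on
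all exponents. For any exponent $q$ at $d$, let $F_d(q)$ be the sum of
the steps $F_d(j)$ with $j\in I_d$ and $j\le_dq$, and put $\Ga_d(q)=0$
if $q\notin I_d$.
A morphism of Stokes filtered (resp. graded) local systems is a map of
local systems that respects all the $F_d(q)$ (resp. $\Ga_d(q)$) in every
direction where both sides are defined.

\begin{cor}[{\cite[\S\S11,12.4]{Boa}}]\label{cor: equiv}
Taking the associated filtration is an equivalence from Stokes graded to
Stokes filtered local systems, bijective on objects.
\end{cor}

\begin{proof}
Bijectivity on objects is Thm. \ref{thm: main}.
If $F=\varphi(\Ga)$ then $F_d(q)=\bigoplus_{j\le_dq}\Ga(j)$, using the
grading just to the right of $d$. So graded maps are filtered.

Conversely let $(V_1,\Th_1,\Ga^1)$ and $(V_2,\Th_2,\Ga^2)$ be Stokes
graded, and let $f:V_1\to V_2$ be a morphism for the associated
filtrations.
By Lemma \ref{lem: linalg}(3), $\Ga=\Ga^1\oplus\Ga^2$ is a Stokes
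grading of $V_1\oplus V_2$, of type $\Th_1+\Th_2$.
The automorphism
$$g(v_1,v_2)=(v_1,\,v_2+f(v_1))$$
of this local system preserves $\varphi(\Ga)$, which is the direct sum
of the two filtrations. Thus $g(\Ga)$ is also a Stokes grading that
splits $\varphi(\Ga)$, and $g(\Ga)=\Ga$ by uniqueness.
This says that $f$ is graded away from the singular directions of
$\Th_1+\Th_2$, and so by SG1) it is graded wherever $\Ga^1$ and $\Ga^2$
are both defined.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV89}
D.~G. Babbitt and V.~S. Varadarajan,
\emph{Local moduli for meromorphic differential equations},
Ast\'erisque \textbf{169--170} (1989).

\bibitem{BBRS}
W.~Balser, B.~L.~J. Braaksma, J.-P. Ramis, and Y.~Sibuya,
\emph{Multisummability of formal power series solutions of linear
ordinary differential equations},
Asymptotic Anal. \textbf{5} (1991), 27--45.

\bibitem{Boa}
P.~P. Boalch, \emph{Topology of the Stokes phenomenon},
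arXiv:1903.12612.

\bibitem{CN}
R.~Casals and Y.~J. Nho, \emph{Spectral networks and Betti Lagrangians},
arXiv:2504.08144.

\bibitem{Che}
Yu. Chekanov, \emph{Differential algebra of Legendrian links},
Invent. Math. \textbf{150} (2002), 441--483.

\bibitem{DMR}
P.~Deligne, B.~Malgrange, and J.-P. Ramis,
\emph{Singularit\'es irr\'eguli\`eres: correspondance et documents},
Documents Math\'ematiques, vol.~5, Soc. Math. France, 2007.

\bibitem{For}
R.~Forman, \emph{Morse theory for cell complexes},
Adv. Math. \textbf{134} (1998), 90--145.

\bibitem{GMN}
D.~Gaiotto, G.~W. Moore, and A.~Neitzke, \emph{Spectral networks},
Ann. Henri Poincar\'e \textbf{14} (2013), 1643--1731.

\bibitem{Jur78}
W.~B. Jurkat, \emph{Meromorphe Differentialgleichungen},
Lecture Notes in Math., vol.~637, Springer, 1978.

\bibitem{LR94}
M.~Loday-Richaud,
\emph{Stokes phenomenon, multisummability and differential Galois groups},
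Ann. Inst. Fourier \textbf{44} (1994), 849--906.

\bibitem{LR03}
M.~Loday-Richaud, \emph{Stokes cocycle and differential Galois groups},
Contemp. Math. Fundam. Directions \textbf{2} (2003), 103--115.

\bibitem{Mal83}
B.~Malgrange,
\emph{La classification des connexions irr\'eguli\`eres \`a une variable},
Math\'ematique et physique (Paris, 1979/1982), Progr. Math., vol.~37,
Birkh\"auser, 1983, pp.~381--399.

\bibitem{PT}
M.~Porta and J.-B. Teyssier, \emph{The derived moduli of Stokes data},
arXiv:2504.05360.

\bibitem{Say}
K.~Sayeh, \emph{Stokes diagrams from Legendrian links},
arXiv:2612.29618.

\bibitem{STWZ}
V.~Shende, D.~Treumann, H.~Williams, and E.~Zaslow,
\emph{Cluster varieties from Legendrian knots}, arXiv:1512.08942.

\end{thebibliography}

\end{document}
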